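# A pigeonhole proof that uncountably many random reals add a destructible gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschorn proved that every nonseparable measurable algebra adds, below some condition, a destructible (Souslin) $(\omega_1,\omega_1)$-gap. We give a short proof. The gap is assembled from random pairs of points in very long intervals, and its Souslin property follows from a union bound and the pigeonhole principle.

## 1. Introduction

### Definitions and statement

We identify $t\in\mathbb N$ with $\{0,\dots,t-1\}$, and write $a\subseteq^* b$ if $a\setminus b$ is finite.

A *pregap* is a sequence $(a_\alpha,b_\alpha)_{\alpha<\omega_1}$ of pairs of subsets of $\mathbb N$ such that both coordinates are strictly increasing modulo finite sets and every $a_\alpha\cap b_\beta$ is finite. A set $c$ *separates* the pair $(a,b)$ if $a\subseteq^*c$ and $b\subseteq^*\mathbb N\setminus c$. The pregap is an *$(\omega_1,\omega_1)$-gap* if no single set separates all its pairs. Such a gap is *destructible*, or *Souslin*, if it ceases to be a gap in some $\aleph_1$-preserving forcing extension.

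A *random set* on a measure space $(X,\nu)$ is a measurable map $X\to\mathcal P(\mathbb N)$. Random sets, ordered by "$\subseteq^*$ almost everywhere", give the Boolean algebra $L^0(\nu)/\mathrm{Fin}$. Pregaps and gaps in this algebra are defined in the same way. For $\Gamma\subseteq\omega_1$ write
$$a_\Gamma=\bigcup_{\alpha\in\Gamma}a_\alpha,\qquad b_\Gamma=\bigcup_{\alpha\in\Gamma}b_\alpha .$$
For random sets and finite $\Gamma$, let $H_k(\Gamma)$ be the event $a_\Gamma\cap b_\Gamma\subseteq k$. Following [H3], a pregap in $L^0(\nu)/\mathrm{Fin}$ is *Souslin* if it has representatives with this property:

> **(S)** Whenever $k\in\mathbb N$, the sets $\Gamma_\xi\subseteq\omega_1$ are finite, and the events $E_\xi\subseteq H_k(\Gamma_\xi)$ are non-null $(\xi<\omega_1)$, there are $\xi\ne\eta$ such that $E_\xi\cap E_\eta\cap H_k(\Gamma_\xi\cup\Gamma_\eta)$ is non-null.

These notions depend only on the null sets of $\nu$. A $\sigma$-finite measure is *nonseparable* if the measure algebra of an equivalent probability measure is nonseparable.

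We prove both forms of the main theorem of [H3] (Theorems 1 and 2 there).

**Theorem (Hirschorn).**

**(A)** *If $\mathcal R$ is a nonseparable measurable algebra, then some condition in $\mathcal R^+$ forces that there is a Souslin $(\omega_1,\omega_1)$-gap in $\mathcal P(\mathbb N)/\mathrm{Fin}$.*

**(B)** *If $\nu$ is a nonseparable $\sigma$-finite measure, then there is a Souslin $(\omega_1,\omega_1)$-gap in $L^0(\nu)/\mathrm{Fin}$.*

### Previous work

Kunen proved that $\mathrm{MA}_{\aleph_1}$ rules out destructible gaps (see [Sc]). Todorčević proved that a Cohen real adds one (see [TF]). Hirschorn showed that a single random real adds one under CH [H2], but not under $\mathrm{MA}_{\aleph_1}$ [H1]. The theorem above answered a question of Woodin.

To my knowledge, the proof in [H3] is the only one in the literature. Its core is a sufficient condition for (S) [H3, Theorem 3]. That condition assumes a summable bound on the probabilities of the events $n\in a_\alpha\cap b_\beta$, together with independence between different $n$. Its proof uses:

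- approximation of random sets by continuous ones, and of conditions by cylinders;
- refinements by $\Delta$-systems and isomorphism types;
- a version of Gillis's theorem for conditional probabilities;
- separate estimates on three ranges of integers.

The construction to which it is applied also uses a correlation inequality and an analysis of the summable ideal in an intermediate extension.

### What is new

We use a different gap and a different criterion for (S), and need none of the steps just listed. The idea is that a pair of sets has only $4^t$ possible traces on $t$. So if intersections above $t$ have probability much smaller than $4^{-t}$, the pigeonhole principle gives (S). This is Lemma 1. It holds on every probability space and assumes no independence. It is a sufficient condition stated purely by bounds on measures, of the kind sought in [H3, §2]. Proposition 3 achieves the required decay by placing at most one point of each set in each of a sequence of very long intervals.

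From [H3] we keep the plan of gluing independent random objects along a nonrandom tower, so that any proposed separator is defeated by coordinates on which it does not depend. Lemma 1 is in the spirit of the deletion method of probabilistic combinatorics. Lemma 2 is a routine diagonalization and Lemma 4 is classical; both are proved for completeness.

Apart from elementary probability and forcing, the proof of the theorem uses only the following consequence of Maharam's theorem ([M]; [F, §332]), which is also used in [H3].

> **(M)** Every nonseparable probability algebra has a nonzero element below which, after normalizing the measure, it is isomorphic to the measure algebra of $\{0,1\}^\theta$ for some uncountable $\theta$.

## 2. The counting lemma

For random sets $a_\alpha,b_\alpha$ $(\alpha<\omega_1)$ on a probability space, put
$$\varepsilon(t)=\sup_{\alpha,\beta<\omega_1}\mathbb P(a_\alpha\cap b_\beta\not\subseteq t).$$

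**Lemma 1.** *If $\inf_t4^t\varepsilon(t)=0$, then* (S) *holds.*

*Proof.* Let $k,\Gamma_\xi,E_\xi$ be as in (S), and write $A_\xi=a_{\Gamma_\xi}$ and $B_\xi=b_{\Gamma_\xi}$. Fix a positive integer $r$ such that infinitely many $\xi$ satisfy $|\Gamma_\xi|\le r$ and $\mathbb P(E_\xi)\ge2/r$. Fix $t$ with $4^t\varepsilon(t)<r^{-4}$, and let $J$ be a set of exactly $r4^t$ such indices.

Call $\xi\in J$ *good* at a sample point if $E_\xi$ occurs and $A_\xi\cap B_\eta\subseteq t$ for all $\eta\in J$. By the union bound,
$$\mathbb P(\xi\text{ is good})\ \ge\ \frac2r-|J|\,r^2\varepsilon(t)\ >\ \frac1r .$$
The expected number of good indices therefore exceeds $4^t$. So with positive probability there are more than $4^t$ good indices, and then two of them have the same trace $(A_\xi\cap t,\,B_\xi\cap t)$.

As $J$ is finite, there is a non-null event on which two fixed indices $\xi\ne\eta$ are good and have the same trace. On this event $E_\xi$ and $E_\eta$ occur, and
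$$A_\xi\cap B_\eta=A_\xi\cap B_\eta\cap t=A_\xi\cap B_\xi\cap t\subseteq k .$$
Symmetrically, $A_\eta\cap B_\xi\subseteq k$. Hence $H_k(\Gamma_\xi\cup\Gamma_\eta)$ occurs too. $\square$

## 3. The gap

We identify partial functions with their graphs.

**Lemma 2.** *There are partial functions $g_\alpha$ $(\alpha<\omega_1)$ from $\mathbb N$ to $\omega_1$ such that:*

1. *if $\alpha<\beta$, then $g_\alpha\subseteq^*g_\beta$ and $\operatorname{dom}g_\beta\setminus\operatorname{dom}g_\alpha$ is infinite;*
2. *$g_\alpha$ takes the value $\alpha$ infinitely often.*

*Proof.* We proceed by recursion, keeping all domains coinfinite. At stage $\beta$, list the earlier functions as $h_0,h_1,\dots$, allowing repetitions. (If $\beta=0$, let every $h_i$ be empty.) They form a $\subseteq^*$-chain, so any finite union of their domains is coinfinite. Choose $d_0<d_1<\cdots$ with $d_j\notin\bigcup_{i\le j}\operatorname{dom}h_i$. Then $D=\{d_j:j\in\mathbb N\}$ has finite intersection with each $\operatorname{dom}h_i$.

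Put $g_\beta(d_{2j})=\beta$, and leave $g_\beta(d_{2j+1})$ undefined. For $n\notin D$, put $g_\beta(n)=h_i(n)$ for the least $i$ such that $h_i(n)$ is defined, if there is one. Each $h_i$ disagrees with each of $h_0,\dots,h_{i-1}$ at only finitely many points of their common domain, so $h_i\subseteq^*g_\beta$. The points $d_{2j}$ give the rest of (1) and (2), and the points $d_{2j+1}$ keep the domain coinfinite. $\square$

**Proposition 3.** *Let $(\Omega,\mathbb P)$ be a probability space whose measure algebra is generated by uncountably many independent fair coin tosses. There are random sets $a_\alpha,b_\alpha$ $(\alpha<\omega_1)$ such that:*

**(a)** *at every sample point they form a pregap, with $a_\alpha\cap b_\alpha=\emptyset$ for all $\alpha$;*

**(b)** *for every random set $c$ there is an $\alpha$ such that, almost surely, $c$ does not separate $(a_\alpha,b_\alpha)$;*

**(c)** *$\inf_t4^t\varepsilon(t)=0$.*

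*Proof.* Let $t_0=1$, $t_{n+1}=t_n+5^{t_n}$ and $I_n=[t_n,t_{n+1})\cap\mathbb N$. Assign pairwise disjoint countably infinite sets of coins to the pairs $(n,\gamma)\in\mathbb N\times\omega_1$. Use the coins assigned to $(n,\gamma)$ to choose, uniformly at random, an ordered pair $(x_{n,\gamma},y_{n,\gamma})$ of distinct points of $I_n$. These choices are independent. With $g_\alpha$ from Lemma 2, define
$$a_\alpha=\{x_{n,\gamma}:(n,\gamma)\in g_\alpha\},\qquad b_\alpha=\{y_{n,\gamma}:(n,\gamma)\in g_\alpha\}.$$

(a) If $n\in\operatorname{dom}g_\alpha$, then $a_\alpha$ and $b_\alpha$ each have exactly one point in $I_n$, and the two points differ. Otherwise both sets miss $I_n$. So $a_\alpha\cap b_\alpha=\emptyset$, and by Lemma 2(1) both sequences are strictly increasing modulo finite sets. It follows that every $a_\alpha\cap b_\beta$ is finite.

(b) Up to a null set, each event depends on countably many coins, and hence so does $c$. Choose $\alpha$ such that none of these coins is assigned to a pair $(n,\alpha)$. Then $c$ is independent of the sequence $(x_{n,\alpha},y_{n,\alpha})_{n\in\mathbb N}$, so by Fubini's theorem we may treat $c$ as a fixed set.

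If $c$ separates $(a_\alpha,b_\alpha)$, then
$$x_{n,\alpha}\in c\quad\text{and}\quad y_{n,\alpha}\notin c$$
for all but finitely many $n$ in the infinite set $g_\alpha^{-1}\{\alpha\}$. These events are independent for different $n$. Each has probability at most $1/2$, by the symmetry exchanging $x_{n,\alpha}$ and $y_{n,\alpha}$. So almost surely infinitely many of them fail.

(c) The set $a_\alpha\cap b_\beta$ meets $I_n$ only if $\gamma=g_\alpha(n)$ and $\delta=g_\beta(n)$ are both defined and $x_{n,\gamma}=y_{n,\delta}$. This equality has probability $0$ if $\gamma=\delta$, and probability $1/|I_n|$ otherwise. Hence
$$4^{t_N}\varepsilon(t_N)\le4^{t_N}\sum_{n\ge N}5^{-t_n}\le2\,(4/5)^{t_N}\longrightarrow0.\qquad\square$$

## 4. Proof of the theorem

*Proof of* (B). Replace $\nu$ by an equivalent probability measure. By (M) there is a non-null measurable set $\Omega$ which, with the normalized measure, satisfies the hypothesis of Proposition 3. Take the random sets given there, and extend them by $\emptyset$ outside $\Omega$. By (a) and (b), they form an $(\omega_1,\omega_1)$-gap in $L^0(\nu)/\mathrm{Fin}$. The extension multiplies $\varepsilon(t)$ by $\nu(\Omega)$, so (c) and Lemma 1 give (S). $\square$

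For (A) we use the classical poset for destroying a gap. It comes from the characterization of destructibility credited to Kunen and Woodin in [H3]; see also [Sc, TF].

**Lemma 4.** *Let $(a_\alpha,b_\alpha)_{\alpha<\omega_1}$ be a gap in $\mathcal P(\mathbb N)/\mathrm{Fin}$ with $a_\alpha\cap b_\alpha=\emptyset$ for all $\alpha$. Order*
$$Q=\{\Gamma\subseteq\omega_1:\Gamma\text{ is finite and }a_\Gamma\cap b_\Gamma=\emptyset\}$$
*by reverse inclusion. If $Q$ is ccc, then the gap is destructible.*

*Proof.* Let $U$ be the union of the generic filter. Some condition forces $U$ to be unbounded in $\omega_1$. Otherwise the ccc would give one $\gamma<\omega_1$ such that every condition forces $U\subseteq\gamma$, which is impossible because $\{\gamma\}\in Q$. Forcing below such a condition preserves $\aleph_1$. The sets $a_U$ and $b_U$ are disjoint and $U$ is unbounded, so $a_U$ separates every pair $(a_\alpha,b_\alpha)$. $\square$

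*Proof of* (A). By (M), after passing below a condition we may assume that $\mathcal R$ is the measure algebra of $\Omega=\{0,1\}^\theta$ with $\theta$ uncountable. This forcing is ccc, so it preserves $\aleph_1$.

Names for subsets of $\mathbb N$ correspond to random sets: the Boolean value of "$n\in c$" is the class of the event $n\in c$. The same then holds for statements such as $a\subseteq^*c$ and $a\cap b=\emptyset$, which are countable Boolean combinations of membership statements. So by (a) and (b), the random sets of Proposition 3 are forced to form an $(\omega_1,\omega_1)$-gap with $a_\alpha\cap b_\alpha=\emptyset$. By (c) and Lemma 1, they satisfy (S).

Suppose a condition $E$ forces that $\dot\Gamma_\xi$ $(\xi<\omega_1)$ are pairwise incompatible elements of $Q$. For each $\xi$, choose a non-null $E_\xi\subseteq E$ and a finite set $\Gamma_\xi$ such that $E_\xi$ forces $\dot\Gamma_\xi=\Gamma_\xi$. After discarding a null set, $E_\xi\subseteq H_0(\Gamma_\xi)$. By (S), there are $\xi\ne\eta$ for which $E_\xi\cap E_\eta\cap H_0(\Gamma_\xi\cup\Gamma_\eta)$ is a condition. It forces $\dot\Gamma_\xi\cup\dot\Gamma_\eta\in Q$, a contradiction. Thus $Q$ is forced to be ccc, and Lemma 4 applies in the extension. $\square$

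## 5. Total extensions of Lebesgue measure

Hirschorn deduces the following corollary from (A) through an absoluteness theorem. It also follows directly, by evaluating our random sets at a typical point.

We use two known facts, both also used in [H3], about an atomless probability measure defined on all subsets of a set. A union of $\aleph_1$ null sets is null (Ulam [U]), and the measure algebra is nonseparable (Gitik and Shelah [GS]; see [F, §543]).

**Corollary (Hirschorn).** *If Lebesgue measure extends to a countably additive measure on all subsets of $\mathbb R$, then there is a Souslin $(\omega_1,\omega_1)$-gap in $\mathcal P(\mathbb N)/\mathrm{Fin}$.*

*Proof.* The restriction of the extension to $[0,1]$ is an atomless probability measure. By the Gitik–Shelah theorem and (M), Proposition 3 applies on some non-null $\Omega\subseteq[0,1]$. All subsets of $\Omega$ are measurable.

At each $z\in\Omega$ where the pregap $(a_\alpha(z),b_\alpha(z))_{\alpha<\omega_1}$ has a separator, choose one and call it $c(z)$. Put $c(z)=\emptyset$ elsewhere. Then $c$ is a random set, so by (b) the pregap is a gap for almost every $z$.

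Let $W$ be the set of $z$ at which the associated poset $Q(z)$ is not ccc. For $z\in W$, choose pairwise incompatible $\Gamma_\xi(z)\in Q(z)$ $(\xi<\omega_1)$. Suppose $W$ is non-null. Each map $z\mapsto\Gamma_\xi(z)$ takes at most $\aleph_1$ values, so by Ulam's theorem it is constant on some non-null $E_\xi\subseteq W$. This contradicts (S) with $k=0$. Hence $W$ is null, and by Lemma 4 almost every $z$ gives a destructible gap. $\square$
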